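\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\SSp}{\mathrm{SS}}
\newcommand{\Sinf}[1]{\Sigma^{\mathrm{in}}_{#1}}
\newcommand{\Pinf}[1]{\Pi^{\mathrm{in}}_{#1}}
\renewcommand{\phi}{\varphi}

\title{A short calculation of the Scott spectra of arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Montalb\'an and Rossegger that determines the Scott ranks of the countable models of each completion of Peano arithmetic. The lower bounds come from a definable two-coloring. The ranks above $\omega$ are realized by Skolem hulls of indiscernibles, and are computed by translating formulas between the hull and the ordering that generates it. Beyond textbook facts, the proof uses only the known Scott ranks of ordinals.
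\end{abstract}

\maketitle

By a theorem of Scott~\cite{scott}, one sentence of $L_{\omega_1\omega}$ suffices to distinguish a given countable structure from all others. How complicated such a \emph{Scott sentence} must be is governed by the automorphism orbits of the structure. To make this precise, call the finitary quantifier-free formulas, including ``true'' and ``false'', both $\Sinf{0}$ and $\Pinf{0}$. For $\alpha>0$, a $\Sinf{\alpha}$ formula is a countable disjunction, in finitely many free variables, of formulas $\exists\bar y\,\psi$ with $\psi$ in $\Pinf{\gamma}$ for some $\gamma<\alpha$. The $\Pinf{\alpha}$ formulas are their negations. Up to equivalence, these classes grow with $\alpha$ and are closed under finite conjunctions, and $\Sinf{\alpha}$ is closed under $\exists$ for $\alpha>0$. Each finitary formula is $\Sinf{n}$ for some $n<\omega$.

\begin{theorem}[\cite{montalban}]\label{thm:robust}
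Let $1\leq\alpha<\omega_1$. A countable structure $\A$ has a $\Pinf{\alpha+1}$ Scott sentence exactly when the automorphism orbit of each finite tuple from $\A$ is defined by a $\Sinf{\alpha}$ formula without parameters.
\end{theorem}

\begin{definition}
The \emph{Scott rank} $\SR(\A)$ is the least $\alpha\geq 1$ for which these conditions hold. The \emph{Scott spectrum} $\SSp(T)$ of a theory $T$ is the set of Scott ranks of its countable models.
\end{definition}

We will work only with the condition on orbits. Our aim is a simpler proof of the following result on Peano arithmetic.

\begin{theorem}[Montalb\'an and Rossegger~\cite{MR}]\label{thm:main}
The Scott spectrum of a completion $T$ of $\PA$ is
\begin{enumerate}
\item $\{1\}\cup\{\alpha:\omega<\alpha<\omega_1\}$ if $T=\Th(\mathbb N)$, and
\item $\{\alpha:\omega\leq\alpha<\omega_1\}$ otherwise.
\end{enumerate}
Consequently $\SSp(\PA)=\{1\}\cup\{\alpha:\omega\leq\alpha<\omega_1\}$.
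\end{theorem}

In the arXiv version of~\cite{MR}, item (2) is misprinted with $\alpha>\omega$. The statement above is the one proved there and quoted in~\cite{GLRS}.

The proof in~\cite{MR} has two halves. The first formalizes the back-and-forth relations in $\PA$ and then treats non-homogeneous models, prime models, other models of false theories, and models of true arithmetic in turn. The second attaches to a linear ordering $\L$ a model $\N_\L$, due to Gaifman~\cite{gaifman}, and shows that $\SR(\N_\L)=\omega+\SR(\L)$. For this it develops the structural $\alpha$-jump and constructs an effective bi-interpretation of $\L$ with the $\omega$-jump of $\N_\L$, drawing on the theory of definable types, rare types and gaps. Gonzalez, \L{}e\l{}yk, Rossegger and Szlufik~\cite{GLRS} later adapted this reduction to colored orderings. They also proved that only prime models have Scott rank $\omega$.

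We keep the models $\N_\L$ and the formula for their rank, but need none of this machinery. A single coloring lemma gives all the lower bounds, including the one from~\cite{GLRS}. The properties of $\N_\L$ are read off from Ramsey's theorem, and its rank is found by two inductions on formulas. The simplification lies in this route; the ingredients are classical and are credited where they appear.

From the theory of $\PA$ we assume overspill, definition by recursion, definable Skolem functions and universal $\Sigma_n$ formulas, all found in~\cite{kaye}. The only other input is the following consequence of Ash's analysis of well-orderings, which enters at the last step, just as it does in~\cite{MR}. For a derivation in terms of Scott sentences, see~\cite[Proposition 19 and its proof]{AR}.

\begin{theorem}[\cite{ash}]\label{thm:ash}
For $1\leq\delta<\omega_1$, the linear orderings $\omega^\delta$ and $\omega^\delta\cdot 2$ have Scott ranks $2\cdot\delta$ and $2\cdot\delta+1$, respectively.
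\end{theorem}

Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:indisc} the construction of $\N_\L$. In Section~\ref{sec:transfer} we compute its rank and deduce Theorem~\ref{thm:main}. Throughout, structures are countable. Unless an infinitary class is named, formulas and types are finitary and \emph{definable} means first-order definable without parameters.

\section{Finitary types and Peano arithmetic}\label{sec:lower}

In this section $\M$ is a non-standard model of $\PA$, and $\Sigma_n$ refers to the usual arithmetical hierarchy. For each $n\geq1$ and each tuple of variables $\bar x$, fix a universal $\Sigma_n$ formula $U_n(e,\bar x)$~\cite[Chapter 9]{kaye}. This means that $U_n$ is $\Sigma_n$ and that every $\Sigma_n$ formula in $\bar x$ is equivalent in $\PA$ to $U_n(e,\bar x)$ for some standard $e$. For tuples of equal length and $k\in M$, put
\[
\bar a\sim_n^k\bar b\iff \M\models\forall e<k\,\bigl(U_n(e,\bar a)\leftrightarrow U_n(e,\bar b)\bigr).
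\]
This is a first-order condition on $\bar a$, $\bar b$ and $k$. When $k$ is standard, it divides the tuples of a given length into at most $2^k$ classes, each defined by a Boolean combination of $\Sigma_n$ formulas. Write $\bar a\sim_n\bar b$ if $\bar a$ and $\bar b$ satisfy the same $\Sigma_n$ formulas. Clearly $\bar a\sim_n^k\bar b$ for one non-standard $k$ implies $\bar a\sim_n\bar b$.

The first lemma takes the place of the formalized back-and-forth relations of~\cite{MR}. Its proof is the overspill argument familiar from Friedman's embedding theorem; see~\cite{kaye}.

\begin{lemma}\label{lem:finite}
For $n<\omega$, if $\bar a\sim_{n+1}\bar b$, then $\bar a$ and $\bar b$ satisfy the same $\Sinf{n}$ formulas.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ holds because quantifier-free formulas are $\Sigma_1$. Let $n>0$. By symmetry it suffices to show that if $\psi$ is $\Pinf{n-1}$ and $\M\models\psi(\bar a,\bar c)$, then $\M\models\exists\bar y\,\psi(\bar b,\bar y)$.

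For standard $k$, let $\chi_k(\bar x,\bar y)$ be a Boolean combination of $\Sigma_n$ formulas defining the $\sim_n^k$-class of $\bar a\bar c$. The formula $\exists\bar y\,\chi_k(\bar x,\bar y)$ is equivalent to a $\Sigma_{n+1}$ formula and holds of $\bar a$, so it holds of $\bar b$. Thus
\[
\M\models\exists\bar y\,(\bar a\bar c\sim_n^k\bar b\bar y)
\]
for every standard $k$, and by overspill for some non-standard $k$. This gives $\bar d$ with $\bar a\bar c\sim_n\bar b\bar d$. The induction hypothesis, applied to $\neg\psi$, yields $\M\models\psi(\bar b,\bar d)$.
\end{proof}

Since a $\Sinf{\omega}$ formula is a disjunction of formulas of finite level, we recover an observation from~\cite{MR}.

\begin{corollary}\label{cor:types}
Tuples with the same type in $\M$ satisfy the same $\Sinf{\omega}$ formulas.
\end{corollary}

\subsection{Prime and non-prime models}
To bound the rank from below, we need elements that are $\sim_n$-equivalent but lie in different orbits. We separate them by parity, a device borrowed from the proof of Ehrenfeucht's lemma~\cite{ehrenfeucht}.

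\begin{lemma}\label{lem:color}
Let $n\geq 1$, and suppose that $a\in M$ satisfies
\begin{equation}\tag{$*_n$}
\text{for every standard $k$ there is $y<a$ with $y\sim_n^k a$.}
\end{equation}
Then some $b\sim_n a$ has a different type from $a$.
\end{lemma}

\begin{proof}
A standard number is defined by a quantifier-free formula, so it is alone in its $\sim_n^k$-class for some standard $k$. Hence $a$ is non-standard.

For $x>0$, let $k(x)$ be the largest $k\leq x$ such that $y\sim_n^k x$ for some $y<x$; note that $k=0$ qualifies. Let $f(x)$ be the least $y<x$ with $y\sim_n^{k(x)}x$. By $(*_n)$, the number $k(a)$ is non-standard, so $f(a)\sim_n a$. Since $f$ is definable and $f(x)<x$, recursion in $\M$ gives a definable function $c\colon M\to\{0,1\}$ with
\[
c(0)=0,\qquad c(x)=1-c(f(x))\quad\text{for }x>0.
\]
The formula $c(x)=0$ holds of exactly one of $a$ and $b=f(a)$.
\end{proof}

Recall that the definable elements of a model of $\PA$ form an elementary submodel, and that a model is prime just when all its elements are definable. The next statement combines results of~\cite{MR} and~\cite[Theorem 33]{GLRS}.

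\begin{theorem}\label{thm:lower}
A non-standard model $\M$ of $\PA$ has Scott rank $\omega$ if it is prime, and Scott rank greater than $\omega$ otherwise.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:finite} and~\ref{lem:color}, if $a$ satisfies $(*_{n+1})$, then every $\Sinf{n}$ formula true of $a$ is also true of an element outside the orbit of $a$.

Suppose that $\M$ is prime. Every orbit is then a definable singleton, so $\SR(\M)\leq\omega$. Fix $n<\omega$. For each standard $k$, two of the numbers $0,\dots,2^k$ are $\sim_{n+1}^k$-equivalent. By overspill, there are $y<a$ with $y\sim_{n+1}^k a$ for some non-standard $k$. This $a$ satisfies $(*_{n+1})$, so $\SR(\M)>n$.

Suppose instead that some $a\in M$ is not definable. For standard $n\geq1$ and $k$, the least element of the $\sim_n^k$-class of $a$ is definable, and is therefore smaller than $a$. So $a$ satisfies $(*_n)$ for all $n\geq 1$. Any $\Sinf{\omega}$ formula true of $a$ has a disjunct of finite level true of $a$, and hence holds somewhere outside the orbit of $a$. Thus $\SR(\M)>\omega$.
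\end{proof}

\section{Ramsey's theorem and indiscernibles}\label{sec:indisc}

Fix a completion $T$ of $\PA$. The results of this section are classical; see~\cite{gaifman} and~\cite[Chapters 2 and 3]{KS}. We prove them in order to show how little of that theory is needed.

\subsection{Homogeneous sets}
A set is \emph{homogeneous} for $\phi(x_1,\dots,x_r)$ if $\phi$ takes the same truth value on all strictly increasing $r$-tuples from it. The usual proof of Ramsey's theorem can be carried out inside any $\M\models T$.

\begin{lemma}\label{lem:ramsey}
For every formula $\phi(x_1,\dots,x_r)$ with $r\geq1$, each unbounded definable $X\subseteq M$ has an unbounded definable subset that is homogeneous for $\phi$.
\end{lemma}

\begin{proof}
For $r=1$, one of the two parts into which $\phi$ divides $X$ is unbounded. Assume the lemma for $r$, and consider $\phi(\bar x,y)$ with $|\bar x|=r$. Fix a definable bijection $u\mapsto\bar a_u$ from $M$ to $M^r$. By recursion in $\M$, define bits $\varepsilon_u$ as follows. Put
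\[
X_u=\{y\in X:\forall v<u\,(\phi(\bar a_v,y)\leftrightarrow\varepsilon_v=1)\},
\]
and let $\varepsilon_u=1$ just when unboundedly many $y\in X_u$ satisfy $\phi(\bar a_u,y)$. By induction in $\M$, every $X_u$ is unbounded. Let $\psi(\bar x)$ define $\{\bar a_u:\varepsilon_u=1\}$.

Given $z$, let $g(z)$ be the least $y\in X$ above $z$ such that $\phi(\bar a,y)\leftrightarrow\psi(\bar a)$ for all $\bar a$ with entries at most $z$. Such a $y$ can be found in $X_u$, for any $u$ exceeding the indices of these tuples. Iterating $g$ in $\M$ gives an unbounded definable set $Z=\{g^i(0):0<i\in M\}\subseteq X$. On increasing tuples from $Z$ we have $\phi(\bar x,y)\leftrightarrow\psi(\bar x)$. Now apply the induction hypothesis to $\psi$ and $Z$.
\end{proof}

List all formulas $\phi(x_1,\dots,x_r)$, $r\geq1$, as $\phi_0,\phi_1,\dots$. Repeated use of the lemma gives formulas $\xi_i(x)$ defining unbounded sets $H_0\supseteq H_1\supseteq\cdots$ with $H_i$ homogeneous for $\phi_i$. These properties are first-order, so they hold in every model of $T$. Let $p(x)=\{\xi_i(x):i<\omega\}$. This determines a minimal type in Gaifman's sense.

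\subsection{The model generated by an ordering}
Let $\L$ be a non-empty linear ordering with universe $L$. Since the $H_i$ are infinite and nested, compactness gives a model of $T$ that contains $\L$ as a subordering and in which every $l\in L$ realizes $p$. By a \emph{Skolem term} we mean a definable function, possibly of no arguments. Let $\N_\L$ consist of the values of Skolem terms at tuples from $L$. As $\PA$ has definable Skolem functions, this is a countable elementary submodel, and so $\N_\L\models T$.

\begin{lemma}\label{lem:hull}
The model $\N_\L$ has the following properties.
\begin{enumerate}
\item Tuples from $L$ with the same quantifier-free type in $\L$ have the same type in $\N_\L$.
\item The realizations of $p$ in $\N_\L$ are exactly the elements of $L$, and none of them is definable. In particular, $\N_\L$ is neither standard nor prime.
\item The automorphisms of $\L$ are exactly the restrictions to $L$ of the automorphisms of $\N_\L$.
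\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to consider increasing tuples. These agree on each $\phi_i$ because $L\subseteq H_i$.

(2) Suppose that $b$ realizes $p$ and that $b=t(\bar l)$, where $t$ is a Skolem term and $\bar l$ is an increasing, possibly empty, tuple from $L$. Both assertions follow once we show that $b$ is an entry of $\bar l$. If it is not, insert it into $\bar l$ to form a longer increasing tuple, with $b$ in position $j$, say. This tuple satisfies a formula $\phi_i$ stating that $x_j$ is the value of $t$ at the remaining variables. Its entries lie in $H_i$, so every increasing tuple of that length from $H_i$ satisfies $\phi_i$. But $H_i$ is infinite, and thus has two such tuples differing only in position $j$. This is impossible, since $t$ is a function.

(3) By (2), an automorphism of $\N_\L$ restricts to one of $\L$. By (1), an automorphism $\sigma$ of $\L$ preserves types in $\N_\L$, so $t(\bar l)\mapsto t(\sigma\bar l)$ is a well-defined automorphism of $\N_\L$ extending it.
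\end{proof}

\section{From linear orderings to models of $\PA$}\label{sec:transfer}

It remains to realize the ranks above $\omega$. In~\cite{MR} the following formula is deduced from a bi-interpretation. We obtain it by translating definitions of orbits in each direction.

\begin{theorem}\label{thm:transfer}
For every non-empty linear ordering $\L$, we have $\SR(\N_\L)=\omega+\SR(\L)$.
\end{theorem}

Both translations are defined by induction on a countable ordinal $\beta\geq0$. In each induction, the statement for $\Sigma$ formulas gives the one for $\Pi$ formulas by negation.

\subsection{Translating from $\L$ to $\N_\L$}
Let $P(\bar y)$ be the conjunction of the formulas $\xi_i(y_j)$ over all $i$ and $j$. It is $\Pinf{\omega}$, and by Lemma~\ref{lem:hull}(2) it says in $\N_\L$ that $\bar y$ is a tuple from $L$.

\begin{lemma}\label{lem:up}
For every $\Sinf{\beta}$ formula $\theta(\bar z)$ of linear orderings there is a $\Sinf{\omega+\beta}$ formula $\theta^*(\bar z)$ of arithmetic such that, for all $\bar l$ from $L$,
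\[
\L\models\theta(\bar l)\iff\N_\L\models\theta^*(\bar l).
\]
\end{lemma}

\begin{proof}
For $\beta=0$, take $\theta^*=\theta$. For $\beta>0$, replace each disjunct $\exists\bar y\,\psi$ of $\theta$, where $\psi$ is $\Pinf{\gamma}$ and $\gamma<\beta$, by $\exists\bar y\,(P(\bar y)\wedge\psi^*)$. The formula in parentheses is $\Pinf{\omega+\gamma}$.
\end{proof}

\subsection{Translating from $\N_\L$ to $\L$}
In this direction the first $\omega$ levels of the hierarchy disappear, by Corollary~\ref{cor:types}.

\begin{lemma}\label{lem:down}
For every $\Sinf{\omega+\beta}$ formula $\phi(\bar x)$ of arithmetic and every tuple $\bar t(\bar z)$ of Skolem terms of length $|\bar x|$, there is a $\Sinf{\beta}$ formula $\phi_{\bar t}(\bar z)$ of linear orderings such that, for all $\bar l$ from $L$,
\[
\N_\L\models\phi(\bar t(\bar l))\iff\L\models\phi_{\bar t}(\bar l).
\]
\end{lemma}

\begin{proof}
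Let $\beta=0$. By Lemma~\ref{lem:hull}(1), the quantifier-free type of $\bar l$ in $\L$ determines the type of $\bar t(\bar l)$ in $\N_\L$. By Corollary~\ref{cor:types}, it therefore determines the truth value of $\phi(\bar t(\bar l))$. There are only finitely many ways to order $\bar z$, so we can let $\phi_{\bar t}$ be the disjunction of those that give the value true.

Let $\beta>0$. Each disjunct of $\phi$ can be written as $\exists\bar y\,\psi(\bar x,\bar y)$ with $\psi$ in $\Pinf{\omega+\gamma}$ for some $\gamma<\beta$. Every tuple from $\N_\L$ is the value of a tuple of Skolem terms at elements of $L$. So we replace this disjunct by
\[
\bigvee_{\bar s(\bar w)}\exists\bar w\;\psi_{\bar t\bar s}(\bar z,\bar w).
\]
Here $\bar s(\bar w)$ ranges over the countably many tuples of Skolem terms of length $|\bar y|$ in new variables $\bar w$, and $\psi_{\bar t\bar s}$ is the $\Pinf{\gamma}$ formula given by the induction hypothesis. The result is $\Sinf{\beta}$.
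\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Any tuple from $\N_\L$ has the form $\bar t(\bar l)$ with $\bar l$ from $L$. Let $\theta$ be a $\Sinf{\SR(\L)}$ formula defining the orbit of $\bar l$ in $\L$. By Lemmas~\ref{lem:hull}(3) and~\ref{lem:up}, the orbit of $\bar t(\bar l)$ in $\N_\L$ is defined by
\[
\exists\bar z\,\bigl(P(\bar z)\wedge\theta^*(\bar z)\wedge\bar x=\bar t(\bar z)\bigr).
\]
This formula is $\Sinf{\omega+\SR(\L)}$, as $\SR(\L)\geq1$. Hence $\SR(\N_\L)\leq\omega+\SR(\L)$.

By Lemma~\ref{lem:hull}(2) and Theorem~\ref{thm:lower}, we can write $\SR(\N_\L)=\omega+\beta$ with $\beta\geq1$. By Lemma~\ref{lem:hull}(3), a tuple from $L$ has the same orbit in $\L$ as in $\N_\L$. This orbit is $\Sinf{\omega+\beta}$-definable in $\N_\L$, and Lemma~\ref{lem:down} with $\bar t(\bar z)=\bar z$ shows that it is $\Sinf{\beta}$-definable in $\L$. Hence $\SR(\L)\leq\beta$, which is the reverse inequality.
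\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every element of $\mathbb N$ is named by a closed term, so $\SR(\mathbb N)=1$. By Theorem~\ref{thm:lower}, the only other models of rank at most $\omega$ are the non-standard prime models, and these have rank exactly $\omega$. The prime model of $T$ is non-standard just when $T\neq\Th(\mathbb N)$. This accounts for the part of $\SSp(T)$ up to and including $\omega$.

Now let $\omega<\alpha<\omega_1$, and write $\alpha=\omega+\beta$ with $\beta\geq1$. There is a non-empty linear ordering $\L$ of Scott rank $\beta$. For $\beta=1$ a single point will do. Otherwise $\beta$ is $2\cdot\delta$ or $2\cdot\delta+1$ for some $\delta\geq1$, and Theorem~\ref{thm:ash} applies. By Theorem~\ref{thm:transfer}, the model $\N_\L$ of $T$ has Scott rank $\alpha$.

Finally, $\SSp(\PA)$ is the union of the spectra of the completions of $\PA$, and both kinds of completion exist by G\"odel's incompleteness theorem.
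\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
R.~Alvir and D.~Rossegger, \emph{The complexity of Scott sentences of scattered linear orders}, J. Symb. Log. \textbf{85} (2020); arXiv:1810.11423.

\bibitem{ash}
C.~J. Ash, \emph{Recursive labelling systems and stability of recursive structures in hyperarithmetical degrees}, Trans. Amer. Math. Soc. \textbf{298} (1986), 497--514.

\bibitem{ehrenfeucht}
A.~Ehrenfeucht, \emph{Discernible elements in models for Peano arithmetic}, J. Symb. Log. \textbf{38} (1973), 291--292.

\bibitem{gaifman}
H.~Gaifman, \emph{Models and types of Peano's arithmetic}, Ann. Math. Logic \textbf{9} (1976), 223--306.

\bibitem{GLRS}
D.~Gonzalez, M.~\L{}e\l{}yk, D.~Rossegger and P.~Szlufik, \emph{Classifying the complexities of models of arithmetic}, arXiv:2507.12025 (2025).

\bibitem{kaye}
R.~Kaye, \emph{Models of Peano Arithmetic}, Oxford Logic Guides 15, Oxford University Press, 1991.

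\bibitem{KS}
R.~Kossak and J.~H. Schmerl, \emph{The Structure of Models of Peano Arithmetic}, Oxford Logic Guides 50, Oxford University Press, 2006.

\bibitem{montalban}
A.~Montalb\'an, \emph{A robuster Scott rank}, Proc. Amer. Math. Soc. \textbf{143} (2015), 5427--5436.

\bibitem{MR}
A.~Montalb\'an and D.~Rossegger, \emph{The structural complexity of models of arithmetic}, J. Symb. Log. \textbf{89} (2024), no.~4; arXiv:2208.01697.

\bibitem{scott}
D.~Scott, \emph{Logic with denumerably long formulas and finite strings of quantifiers}, in: The Theory of Models, North-Holland, 1965, 329--341.

\end{thebibliography}

\end{document}
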